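\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\eps}{\epsilon}
\newcommand{\np}[1]{\langle #1\rangle}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title{Nef b-divisors of volume zero and their currents}
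\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Xia's correspondence between currents and big and nef b-divisors to every numerical dimension $k$. A nef b-divisor comes from an $\I$-good current if and only if it is orthogonal to a non-zero closed positive $(k,k)$-current that does not charge pluripolar sets. Each such $(k,k)$-current, once normalized, has a unique $k$-th root among the $\I$-good currents of the b-divisor. We also show that the correspondence fails without a hypothesis of this kind, on every projective manifold and in every intermediate numerical dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the correspondence between nef b-divisors and closed positive currents found by Xia \cite{Xia1}. We extend it to b-divisors of volume zero.

Throughout, $(X,\omega)$ denotes a compact connected K\"ahler manifold and $n$ its dimension. A b-divisor $\D$ over $X$ is a family of classes $\D_Y\in \mathrm H^{1,1}(Y,\mathbb R)$, indexed by the modifications $\pi\colon Y\to X$ and compatible with push-forward. It is Cartier if it is obtained by pulling back a single class, and nef if it is a limit of Cartier b-divisors given by nef classes. A closed positive $(1,1)$-current $T$ defines a nef b-divisor $\D(T)$. Its component on $Y$ is the class of $\Reg\pi^*T$, the current left after removing the divisors in the Siu decomposition of $\pi^*T$.

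The main theorem of \cite{Xia1} identifies the non-divisorial currents of positive volume in a class $\alpha$, modulo $\I$-equivalence, with the \emph{big} and nef b-divisors such that $\D_X=\alpha$. The current $T$ can moreover be chosen $\I$-good, which means that the non-pluripolar mass of $T+\omega$ equals the volume of $\D(T+\omega)$. Xia used this to carry the intersection theory of Dang--Favre \cite{DF} over to K\"ahler manifolds. He left open whether a nef b-divisor which is not big comes from a current. The versions in \cite{Xia2} and \cite[Chapter~11]{Xia3} keep the assumption of positive volume.

The \emph{numerical dimension} of a nef b-divisor $\D$ is the largest $k$ such that the intersection number $(\D^k,\omega^{n-k})$ is positive. Let $\Theta$ be a closed positive $(k,k)$-current which is \emph{non-pluripolar}, that is, puts no mass on pluripolar sets. It has a strict transform $\Theta_Y$ on each modification, and we set
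\begin{equation}\label{eq:pairing}
\D\cdot\Theta=\inf_{\pi\colon Y\to X}\ \D_Y\cdot\{\Theta_Y\}\cdot\pi^*\{\omega\}^{n-k-1},
\end{equation}
with the convention $\D\cdot\Theta=0$ when $k=n$. This number is non-negative, and its vanishing does not depend on $\omega$; see Section~\ref{subsec:pairing}.

\begin{definition}
A nef b-divisor $\D$ of numerical dimension $k$ is \emph{weakly abundant} if $\D\cdot\Theta=0$ for some non-zero, non-pluripolar, closed positive $(k,k)$-current $\Theta$.
\end{definition}

A big and nef b-divisor is weakly abundant, since any volume form will do. So is the class of a nef and abundant line bundle: pull back a volume form from the base of the Iitaka fibration. So is every nef class on a torus, where there may be no fibration at all.

\begin{theorem}\label{thm:main}
For a nef b-divisor $\D$ over $X$ of numerical dimension $k$, the following are equivalent:
\begin{enumerate}
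\item $\D=\D(T)$ for an $\I$-good closed positive $(1,1)$-current $T\in\D_X$;
\item there is a closed positive $(1,1)$-current $T$ with $\D(T)\le\D$ whose non-pluripolar power $\np{T^k}$ is non-zero;
\item $\D$ is weakly abundant.
\end{enumerate}
For every class $\alpha$, the map $T\mapsto\D(T)$ is therefore a bijection from the $\I$-equivalence classes of $\I$-good non-divisorial closed positive currents in $\alpha$ onto the weakly abundant nef b-divisors with $\D_X=\alpha$.
\end{theorem}

In positive volume this bijection is Xia's. We deduce the theorem from a more precise one, which lists all the $\I$-good currents of a given b-divisor.

\begin{theorem}\label{thm:root}
Let $\D$ be a nef b-divisor over $X$ of numerical dimension $k$. Then $T\mapsto\np{T^k}$ is a bijection from the first of the following sets onto the second:
\begin{enumerate}
\item the set $\G(\D)$ of $\I$-good closed positive $(1,1)$-currents $T\in\D_X$ with $\D(T)=\D$;
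\item the set $\mathcal N(\D)$ of non-pluripolar closed positive $(k,k)$-currents $\Theta$ with $\D\cdot\Theta=0$ and $\int_X\Theta\wedge\omega^{n-k}=(\D^k,\omega^{n-k})$.
\end{enumerate}
\end{theorem}

For $k=n$ this combines \cite{Xia1} with the solution of the Monge--Amp\`ere equation with prescribed singularities by Darvas--Di Nezza--Lu \cite{DDL1,DDL2}. For $k<n$ it is an analogue of the transverse Calabi--Yau theorem of El Kacimi-Alaoui \cite{EK}, in which neither a foliation nor a transverse K\"ahler form is given. For Cartier b-divisors we obtain the following.

\begin{corollary}\label{cor:nef}
Let $\alpha$ be a nef class of numerical dimension $k$, and let $T_{\min}\in\alpha$ have minimal singularities. Suppose that $\alpha\cdot\{\Theta\}=0$ for some non-zero, non-pluripolar, closed positive $(k,k)$-current $\Theta$, or that $\np{T_{\min}^k}\ne0$. Then all Lelong numbers of $T_{\min}$ vanish, and $\int_X\np{T_{\min}^k}\wedge\omega^{n-k}=\alpha^k\cdot\{\omega\}^{n-k}$.
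\end{corollary}

The vanishing of Lelong numbers is known for big and nef classes \cite{Bou} and for nef and abundant line bundles \cite{Kaw,Rus}. The preprint \cite{OAI} obtains it under a hypothesis of another kind, for nef adjoint divisors of projective klt pairs.

The next result answers Xia's question in the negative. It also rules out two natural ways of weakening condition (2) of Theorem~\ref{thm:main}. We write $a(X)$ for the algebraic dimension, so that for projective $X$ the range below is $1\le k\le n-1$.

\begin{theorem}\label{thm:counter}
Let $1\le k<a(X)$.
\begin{enumerate}
\item There is a nef Cartier b-divisor $\D$ over $X$, of numerical dimension $k$, which is not the b-divisor of any closed positive current, although $\D\ge\D(T)$ for some $T$ with $\np{T^{k-1}}\neq0$.
\item If $k\ge2$, there are a closed positive $(1,1)$-current $T$ and a nef b-divisor $\D$ over $X$, of numerical dimension $k$, such that
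\[
\D(T)\le\D\le2\,\D(T)
\]
and $\D$ is not the b-divisor of any closed positive current.
\end{enumerate}
\end{theorem}

Part (1) is a short consequence of an example of Demailly--Peternell--Schneider \cite{DPS}. Part (2) needs a limiting construction, in the spirit of Wermer's examples \cite{Duj}. It shows that the condition $\np{T^k}\ne0$ cannot be replaced by the condition that $T$ has numerical dimension $k$ in the sense of Cao \cite{Cao}. By Theorem~\ref{thm:main}, it also shows that $\D(T)$ need not be the b-divisor of any $\I$-good current. The restriction $k\ge 2$ is necessary, by Lemma~\ref{lma:hodge}.

Some assumption on $X$ is needed in Theorem~\ref{thm:counter}, and for surfaces we know exactly which.

\begin{theorem}\label{thm:all}
\leavevmode
\begin{enumerate}
\item If all proper analytic subsets of $X$ are finite, then every nef b-divisor over $X$ is the b-divisor of a closed positive current.
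\item If $n=2$, the same conclusion holds if and only if $X$ is not projective.
\end{enumerate}
\end{theorem}

We briefly describe the proof of Theorem~\ref{thm:root}. Given $\Theta$, we solve a Monge--Amp\`ere equation in the big b-divisor $\D+\eps\omega$, with right-hand side a smoothing of the trace measure of $\Theta$. The idea of building the right-hand side from the test object, and then comparing a pointwise inequality with intersection numbers, comes from Chiose \cite{Chi} and Popovici \cite{Pop}. In our situation, orthogonality forces $n-k$ eigenvalues of the solution to be of size $\eps$. The pointwise inequality is then asymptotically an equality, and this makes the $k$-th powers of the solutions converge to $\Theta$. Since $\Theta$ is non-pluripolar, no mass is lost in the limit. For uniqueness we run Dinew's argument \cite{Din2} uniformly in $\eps$.

\subsection*{Further directions}
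We do not describe the b-divisors of arbitrary, not necessarily $\I$-good, currents. No description in terms of orthogonal currents is possible, because the two b-divisors in Theorem~\ref{thm:counter}(2) have the same ones. We also do not know which manifolds with $n\ge3$ and $a(X)\le1$ satisfy the conclusion of Theorem~\ref{thm:all}.

\section{Preliminaries}

\subsection{Currents and b-divisors}
Modifications are finite compositions of blow-ups with smooth centers. We normalize $\ddc$ by $\ddc\log|f|^2=[\Div f]$. In higher bidegree, positivity is meant in the weak sense of \cite[Chapter~III]{Dem}, that is, it is tested against strongly positive forms. The coefficients of a positive current are dominated by a multiple of its trace measure.

Non-pluripolar products \cite{BEGZ} are closed, positive, non-pluripolar, multilinear, and local in the plurifine topology. The \emph{mass} of a $\theta$-psh function $u$ is $\int_X\np{(\theta+\ddc u)^n}$. It does not decrease when $u$ is replaced by a larger function \cite{WN}.

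We write $\nu(u,E)$ or $\nu(T,E)$ for the generic Lelong number along a prime divisor $E$ over $X$. Two potentials are $\I$-equivalent if all these numbers agree. The envelope $P_\theta[u]_\I$ is the largest non-positive $\theta$-psh function whose Lelong numbers are at least those of $u$, and it is $\I$-equivalent to $u$. Being $\I$-good is a property of the potential $u$ alone, independent of $\theta$. See \cite[Sections~2 and~3]{Xia1} for these notions.

We identify a class on a modification with the Cartier b-divisor that it defines, and we write $\omega$ for $\{\omega\}$. The inequality $\A\le\D$ means that each $\D_Y-\A_Y$ is pseudoeffective. The following facts come from \cite[Sections~3--5]{Xia1}.

\begin{itemize}
\item[(B1)] Every big and nef b-divisor $\D$ equals $\D(T)$ for some $T\in\D_X$. Every nef b-divisor is the limit of a decreasing sequence of nef Cartier b-divisors.
\item[(B2)] The intersection product of nef b-divisors is symmetric, multilinear, increasing, and continuous along decreasing sequences. It extends the cup product, and $(\D^n)=\vol\D$.
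\item[(B3)] One has $\int_X\np{T_1\wedge\dots\wedge T_n}\le(\D(T_1),\dots,\D(T_n))$, with equality if all $T_i$ are $\I$-good. If $T=\theta+\ddc u$, the mass of $P_\theta[u]_\I$ is $\vol\D(T)$.
\end{itemize}

By definition,
\begin{equation}\label{eq:siu}
\D(T)_Y=\pi^*\{T\}-\sum_{E\subset Y}\nu(T,E)\{E\}.
\end{equation}
The exceptional classes are linearly independent. Hence two non-divisorial currents in the same class have the same b-divisor if and only if they are $\I$-equivalent. This is Xia's proof of injectivity, and it makes no use of the volume.

The next lemma is standard.

\begin{lemma}\label{lma:ac}
Let $T$ be a closed positive $(1,1)$-current and let $A$ be the absolutely continuous part of $\np T$. Then $\np{T^j}\ge A^j$ for all $j$, and $A^n$ is the absolutely continuous part of $\np{T^n}$.
\end{lemma}
\begin{proof}
By plurifine locality we may work in a chart with a bounded potential. The mollifications of $T$ converge to $A$ almost everywhere, and their $j$-th powers converge weakly to $T^j$. So the first assertion follows from Fatou's lemma.

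Suppose that $T^n\ge f\,dV$, where $dV$ is Lebesgue measure. The mixed Monge--Amp\`ere inequality \cite{Din1} gives $A\wedge\gamma^{n-1}\ge f^{1/n}dV$ for each constant K\"ahler form $\gamma$ with $\gamma^n=dV$. Taking the infimum over a countable dense set of such $\gamma$ gives $A^n\ge f\,dV$.
\end{proof}

\subsection{The potentials of a nef b-divisor}\label{subsec:pot}
All our statements are trivial for $\D=0$, so we fix a nef b-divisor $\D\ne0$. Choose a smooth form $\theta\in\D_X$ and put $\theta_\eps=\theta+\eps\omega$ for $0<\eps\le1$.

By (B1), the big b-divisor $\D+\eps\omega$ comes from a non-divisorial current in $\{\theta_\eps\}$. By \eqref{eq:siu}, the Lelong numbers of this current depend neither on its choice nor on $\eps$. We denote them by $\nu(\D,E)$. A current $T\in\D_X$ satisfies $\D(T)=\D$ if and only if $\nu(T,E)=\nu(\D,E)$ for all $E$. We also see that $0\le\D_Y\le\pi^*\D_X$, so $\D_X\neq0$, and the numerical dimension $k$ of $\D$ is at least $1$. Set
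\[
p=n-k,\qquad m=(\D^k,\omega^p),\qquad V_\eps=\vol(\D+\eps\omega),\qquad c_\eps=\binom nk\frac{\eps^pm}{V_\eps}.
\]
Expanding $V_\eps$ by multilinearity, we find
\begin{equation}\label{eq:ceps}
c_\eps\le1,\qquad\lim_{\eps\to0}c_\eps=1.
\end{equation}

Let $\phi_\eps$ be the largest non-positive $\theta_\eps$-psh function with Lelong numbers at least $\nu(\D,\cdot)$. It is the $\I$-envelope of the current above, hence a model potential of mass $V_\eps$ in the sense of \cite{DDL1}. Let $\E_\eps$ be the set of $u\in\PSH(X,\theta_\eps)$ of mass $V_\eps$ with $u\le\phi_\eps+O(1)$. Write
\[
\MA_\eps(u)=V_\eps^{-1}\np{(\theta_\eps+\ddc u)^n}.
\]
We use the following results of Darvas--Di Nezza--Lu.

\begin{itemize}
\item[(P1)] A $\theta_\eps$-psh function $u$ lies in $\E_\eps$ if and only if it is $\I$-good and $\nu(u,\cdot)=\nu(\D,\cdot)$. This follows from \cite[Theorem~1.3]{DDL1} and (B3). In particular $\E_\eps=\E_1\cap\PSH(X,\theta_\eps)$, and $\G(\D)$ consists of the currents $\theta+\ddc u$ with $u\in\E_1\cap\PSH(X,\theta)$.
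\item[(P2)] Every non-pluripolar probability measure equals $\MA_\eps(u)$ for some $u\in\E_\eps$. The set $\E_\eps$ is convex, and $\int_{\{u<v\}}\MA_\eps(v)\le\int_{\{u<v\}}\MA_\eps(u)$ for $u,v\in\E_\eps$. See \cite{DDL1,DDL2}.
\item[(P3)] If $u,v\in\E_\eps$, then the largest $\theta_\eps$-psh function $w\le\min(u,v)$ lies in $\E_\eps$, and
\[
\MA_\eps(w)\le\mathbf 1_{\{w=u\}}\MA_\eps(u)+\mathbf 1_{\{w=v\}}\MA_\eps(v).
\]
See \cite[Section~5]{DDL3} and \cite[Lemma~3.7]{DDL1}.
\item[(P4)] Let $b>1$, and let $u\le\phi_\eps$ be $\theta_\eps$-psh with mass greater than $(1-b^{-n})V_\eps$. Then $u\ge(1-b^{-1})\phi_\eps+b^{-1}\psi$ for some $\psi\in\PSH(X,\theta_\eps)$. See \cite[Lemma~4.3]{DDL3}.
\end{itemize}

\section{Non-pluripolar currents}

\subsection{Regularization}
In this subsection $(Y,\omega_Y)$ is any compact connected K\"ahler manifold of dimension $n$. The first lemma goes back to Cegrell \cite{Ceg}.

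\begin{lemma}\label{lma:cegrell}
Let $\mu$ be a finite non-pluripolar measure with compact support in an open subset of $\mathbb C^n$. If uniformly bounded psh functions $v_j$ converge in $L^1_{\mathrm{loc}}$ to a psh function $v$ on this open set, then $v_j\to v$ in $L^1(\mu)$.
\end{lemma}
\begin{proof}
We may assume that $v_j$ has a weak limit $g$ in $L^2(\mu)$. By Mazur's lemma there are convex combinations $w_j$ of $\{v_i\}_{i\ge j}$ converging to $g$ at $\mu$-almost every point. They converge to $v$ in $L^1_{\mathrm{loc}}$, so $\limsup w_j=v$ off a pluripolar set. Thus $g=v$, and $\int(v_j-v)\,d\mu\to0$. Since $\limsup v_j\le v$ everywhere, we also have $\int(v_j-v)^+d\mu\to0$.
\end{proof}

Sup-normalized $\omega_Y$-psh functions are bounded in $L^1$. Applying the lemma to functions of the form $\max(w/C,-1)$, we obtain, for every finite non-pluripolar measure $\mu$ on $Y$,
\begin{equation}\label{eq:tight}
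\lim_{C\to\infty}\ \sup\Bigl\{\int_Y\min(-w/C,1)\,d\mu: w\in\PSH(Y,\omega_Y),\ \sup w=0\Bigr\}=0.
\end{equation}

For a current $\Xi$ of order zero, define
\[
\|\Xi\|_*=\sup\Bigl\{\Bigl|\int_Yv\,\Xi\wedge\Phi\Bigr|: v\in\PSH(Y,\omega_Y),\ -1\le v\le0,\ \|\Phi\|_{C^1}\le1\Bigr\},
\]
where $\Phi$ runs over smooth forms. Up to equivalence, this norm is independent of $\omega_Y$. It is bounded by a multiple of the mass, and push-forward by a modification is continuous for it.

\begin{lemma}\label{lma:reg}
Let $\Theta$ be a non-pluripolar closed positive $(k,k)$-current on $Y$. There are smooth positive $(k,k)$-forms $\Theta_j$, not necessarily closed, such that
\begin{equation}\label{eq:reg}
\|\Theta_j-\Theta\|_*\to0,\qquad\|\ddc\Theta_j\|_*\to0.
\end{equation}
\end{lemma}
\begin{proof}
Take a finite partition of unity $(\chi_a)$ subordinate to coordinate balls, and radial mollifiers $\rho_j$ supported in the ball of radius $1/j$. For large $j$, put $\Theta_j=\sum_a(\chi_a\Theta)*\rho_j$. As $\Theta$ is closed,
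\[
\ddc\Theta_j=\sum_a(\ddc\chi_a\wedge\Theta)*\rho_j,\qquad\text{while}\qquad\sum_a\ddc\chi_a\wedge\Theta=0.
\]
Let $\sigma$ be a coefficient of $\chi_a\Theta$ or of $\ddc\chi_a\wedge\Theta$. It suffices to prove that $\int g_jv_j\,d(\sigma*\rho_j-\sigma)\to0$ whenever the functions $g_j$ are bounded in $C^1$ and the $v_j$ are $\omega_Y$-psh with values in $[-1,0]$. This integral equals
\[
\int\bigl((g_jv_j)*\rho_j-g_jv_j\bigr)\,d\sigma=\int g_j\,(v_j*\rho_j-v_j)\,d\sigma+O(1/j).
\]
By compactness we may assume that $v_j\to v$ in $L^1$. Then $v_j*\rho_j\to v$ in $L^1_{\mathrm{loc}}$ too. Both sequences become psh after adding a fixed multiple of $|z|^2$, so both converge to $v$ in $L^1(|\sigma|)$ by Lemma~\ref{lma:cegrell}.
\end{proof}

Although $\Theta_j$ is not closed, its product with a positive current obeys the cohomological bound outside a small set.

\begin{lemma}\label{lma:trace}
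Let $\Theta$ be as in Lemma~\ref{lma:reg}, with $p=n-k\ge1$, and let $\Theta_j$ be smooth positive forms satisfying \eqref{eq:reg}. Let $\beta$ be a pseudoeffective class, $\Phi$ a smooth closed strongly positive $(p-1,p-1)$-form, and $\delta>0$. Then the following holds for all large $j$. For every closed positive current $R\in\beta$ there is a Borel set $G\subset Y$ with
\[
\int_{Y\setminus G}\Theta_j\wedge\omega_Y^p\le\delta,\qquad
\int_G\np R\wedge\Theta_j\wedge\Phi\le\beta\cdot\{\Theta\}\cdot\{\Phi\}+\delta.
\]
In particular, $\beta\cdot\{\Theta\}\cdot\{\Phi\}\ge0$.
\end{lemma}
\begin{proof}
Fix a smooth form $\eta\in\beta$. After scaling $\omega_Y$, we may assume that $-\omega_Y\le\eta\le\omega_Y$. Write $R=\eta+\ddc w$ with $\sup w=0$, and put $G=\{w>-C\}$ and $v=\max(w,-C)$.

We have $\mathbf 1_{Y\setminus G}\le-v/C$. By \eqref{eq:tight} and \eqref{eq:reg}, the integral $\int_{Y\setminus G}\Theta_j\wedge\omega_Y^p$ is therefore as small as we wish, uniformly in $R$, once $C$ and $j$ are large. We fix such a $C$.

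The positive current $\omega_Y+\ddc v$ equals $\np R+\omega_Y-\eta$ on $G$. Hence
\[
\mathbf 1_G\np R\le\eta+\ddc v+2\cdot\mathbf 1_{Y\setminus G}\,\omega_Y.
\]
Multiply by $\Theta_j\wedge\Phi$ and integrate. The first term on the right tends to $\beta\cdot\{\Theta\}\cdot\{\Phi\}$. The second is $\int v\,\ddc\Theta_j\wedge\Phi$, which tends to $0$ uniformly in $R$ by \eqref{eq:reg}. The third is small by the choice of $C$.
\end{proof}

\subsection{The pairing with b-divisors}\label{subsec:pairing}
Let $\Theta$ be a non-pluripolar closed positive $(k,k)$-current on $X$, with $p=n-k\geq 1$, and let $\pi\colon Y\to X$ be a modification. Pull $\Theta$ back over the open set where $\pi$ is an isomorphism, and let $\Theta_Y$ be the extension by zero.

This current has finite mass. Indeed, $\pi_*\omega_Y\le C\omega+\ddc\psi$ for some $C\omega$-psh function $\psi$ which is smooth on that open set, and for every $t$ we have
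\[
\int_X\bigl(C\omega+\ddc\max(\psi,-t)\bigr)^p\wedge\Theta=C^p\int_X\omega^p\wedge\Theta .
\]
So $\Theta_Y$ is closed by the Skoda--El Mir theorem \cite[Chapter~III]{Dem}. It is non-pluripolar, and $\pi_*\Theta_Y=\Theta$.

This gives a meaning to \eqref{eq:pairing}. By the last assertion of Lemma~\ref{lma:trace}, the number $\D\cdot\Theta$ is non-negative, and it increases with $\D$ and with $\omega$. In particular its vanishing is independent of $\omega$.

\begin{lemma}\label{lma:orth}
Let $\D$ be nef of numerical dimension $k$. If $\D(T)\le\D$, then $\D\cdot\np{T^k}=0$.
\end{lemma}
\begin{proof}
We may assume that $k<n$. Let $\A\ge\D$ be a Cartier b-divisor given by a nef class on some $Y$. Let $\eta$ be a K\"ahler form in $\A_Y+\delta\omega_Y$, where $\delta>0$. By (B3) and (B2),
\[
\D\cdot\np{T^k}\le\int_X\np{\pi_*\eta\wedge T^k}\wedge\omega^{p-1}\le(\A+\delta\omega_Y,\D^k,\omega^{p-1}).
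\]
Let $\delta\to0$, and then let $\A$ decrease to $\D$. The right-hand side tends to $(\D^{k+1},\omega^{p-1})=0$.
\end{proof}

\subsection{Semicontinuity of powers}

\begin{lemma}\label{lma:closed}
Let $\eps_j\to0^+$, and let $u_j\in\PSH(X,\theta_{\eps_j})$ be non-positive functions converging in $L^1$ to $u\in\PSH(X,\theta)$. Put $T_j=\theta_{\eps_j}+\ddc u_j$ and $T=\theta+\ddc u$. If $\|\np{T_j^k}-\Theta\|_*\to0$ for a non-pluripolar positive current $\Theta$, then $\np{T^k}\ge\Theta$.
\end{lemma}
\begin{proof}
Fix $C\ge1$, and set
\[
v_j=\max(u_j,-C-2),\qquad v=\max(u,-C-2),\qquad\chi=\max(1+u/C,0).
\]
Let $\mu_j$ and $\mu$ be the trace measures of $\np{T_j^k}$ and $\Theta$. By the hypothesis and Lemma~\ref{lma:cegrell},
\[
\int_X\bigl(\max(v_j,v)-v_j\bigr)\,d\mu_j=\int_X\bigl(\max(v_j,v)-v_j\bigr)\,d\mu+o(1)\longrightarrow0.
\]
So there are $\delta_j\in(0,1)$ tending to $0$ with $\mu_j(\{v_j\le v-\delta_j\})\to0$.

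The functions $w_j=\max(v_j,v-\delta_j)$ lie between $v-\delta_j$ and $(\sup_{i\ge j}v_i)^*$, so they converge to $v$ in capacity. On the plurifine open set $\{u>-C\}$, the function $w_j$ agrees with the $\theta_{\eps_j}$-psh function $\max(u_j,u-\delta_j)$. Hence
\[
\chi\,(\theta_{\eps_j}+\ddc w_j)^k\ge\chi\,\mathbf 1_{\{v_j>v-\delta_j\}}\np{T_j^k}.
\]
The right-hand side converges weakly to $\chi\Theta$. Products of uniformly bounded potentials are continuous under convergence in capacity, even after multiplication by a bounded quasi-continuous function \cite[Theorem~4.26]{GZ}. So the left-hand side converges to $\chi(\theta+\ddc v)^k=\chi\np{T^k}$. Finally, as $C\to\infty$, the function $\chi$ increases to $1$ off a pluripolar set.
\end{proof}

\section{The correspondence}

We keep the notation of Section~\ref{subsec:pot}.

\subsection{Existence}
Membership in $\G(\D)$ can be tested on a single number.

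\begin{lemma}\label{lma:full}
Let $T\in\D_X$ be a closed positive current with $\nu(T,\cdot)\ge\nu(\D,\cdot)$ and $\int_X\np{T^k}\wedge\omega^p\ge m$. Then $T\in\G(\D)$.
\end{lemma}
\begin{proof}
Write $T=\theta+\ddc u$ with $u\le0$, so that $u\le\phi_\eps$ for every $\eps$. As a $\theta_\eps$-psh function, $u$ has mass at least $\binom nk\eps^pm=c_\eps V_\eps$.

Fix $b>1$. By \eqref{eq:ceps} and (P4), for small $\eps$ we have $u\ge(1-b^{-1})\phi_\eps+b^{-1}\psi$ with $\psi\in\PSH(X,\theta_\eps)$. Now regard all these functions as $\theta_1$-psh. Since $\phi_\eps\in\E_1$ by (P1), the mass of $u$ with respect to $\theta_1$ is at least $(1-b^{-1})^nV_1$. Letting $b\to\infty$ gives $u\in\E_1$.
\end{proof}

\begin{proposition}\label{prop:exist}
Every $\Theta\in\mathcal N(\D)$ equals $\np{T^k}$ for some $T\in\G(\D)$.
\end{proposition}
\begin{proof}
If $k=n$, then $\D$ is big, so (P1) and (P2) also hold for $\eps=0$ and give the result. Assume that $k<n$.

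\textbf{Step 1.} We construct approximate solutions.

Fix $\eps\in(0,1)$. Since $\D\cdot\Theta=0$, there is a modification $\pi\colon Y\to X$ on which the class $\beta=\D_Y+\eps\pi^*\omega$ satisfies
\[
\beta\cdot\{\Theta_Y\}\cdot\pi^*\omega^{p-1}\le\eps m+\eps^2.
\]
Regularize $\Theta_Y$ by Lemma~\ref{lma:reg}. After multiplying by constants tending to $1$, we may assume that the approximating forms have integral $m$ against $\pi^*\omega^p$. Let $\Theta_\eps$ be the push-forward of one of them, of large index. It is a positive form on $X$ with integrable coefficients. The measure
\[
\mu_\eps=\Theta_\eps\wedge\omega^p=f\,\omega^n
\]
has total mass $m$. By (P2) there is $u_\eps\in\E_\eps$ with $\sup u_\eps=0$ such that $T_\eps=\theta_\eps+\ddc u_\eps$ satisfies $\np{T_\eps^n}=(V_\eps/m)\mu_\eps$.

Let $A$ be the absolutely continuous part of $\np{T_\eps}$. By Lemma~\ref{lma:ac}, \eqref{eq:ceps} and (B3),
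\begin{equation}\label{eq:masses}
A^n\ge\binom nk\eps^p\mu_\eps,\qquad
\int_XA^j\wedge\omega^{n-j}\le\int_X\np{T_\eps^j}\wedge\omega^{n-j}=(\D^j,\omega^{n-j})+O(\eps).
\end{equation}
We have $\Reg\pi^*T_\eps\in\beta$, and Lemma~\ref{lma:trace} is uniform in the current $R\in\beta$. So, if the index was chosen large enough, there is a Borel set $G\subset X$ such that
\begin{equation}\label{eq:approx}
\|\Theta_\eps-\Theta\|_*\le\eps,\qquad\mu_\eps(X\setminus G)\le\eps,\qquad
\int_GA\wedge\Theta_\eps\wedge\omega^{p-1}\le\eps m+2\eps^2.
\end{equation}
The objects $f$, $A$, $G$, and those introduced in Step~2, depend on $\eps$.

\textbf{Step 2.} We prove two pointwise inequalities, at almost every point where $f>0$.

Choose a unitary coframe $\xi_1,\dots,\xi_n$, depending measurably on the point, in which $A$ is diagonal. With $\gamma_i=\sqrt{-1}\,\xi_i\wedge\bar\xi_i$, we have
\[
\omega=\sum_i\gamma_i,\qquad A=\sum_ia_i\gamma_i,\qquad0<a_1\le\dots\le a_n.
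\]
Write $\Theta_\eps=f\,\Xi$. For $|I|=p$, define $t_I$ by $p!\,\Xi\wedge\bigwedge_{i\in I}\gamma_i=t_I\,\omega^n$. Then $t_I\ge0$ and $\sum_It_I=1$. Put
\[
t=t_{\{1,\dots,p\}},\qquad
\Xi_0=\frac{n!}{p!}\,\gamma_{p+1}\wedge\dots\wedge\gamma_n,\qquad
g=\frac{a_{p+1}\cdots a_n}{\binom nkf}.
\]
Then $\Xi_0\wedge\omega^p=\omega^n$, and
\begin{equation}\label{eq:lower}
\np{T_\eps^k}\ge A^k\ge gf\,\Xi_0.
\end{equation}
Define $h$ by $A\wedge\Theta_\eps\wedge\omega^{p-1}=\eps h\,\mu_\eps$. Explicitly,
\[
\eps h=\sum_{|I|=p}t_I\cdot\frac1p\sum_{i\in I}a_i.
\]
It follows that $\eps h\ge(a_1\cdots a_p)^{1/p}$ and $\eps h\ge(1-t)a_{p+1}/p$. Since $a_1\cdots a_n\ge\binom nk\eps^pf$, we obtain
\begin{equation}\label{eq:pointwise}
g\ge h^{-p},\qquad\qquad(1-t)\,\frac gh\,f\le p\,\eps\,a_{p+2}\cdots a_n.
\end{equation}
When $k=1$, the last product is empty and equals $1$.

\textbf{Step 3.} We show that $\|\np{T_\eps^k}-\Theta\|_*\to0$ as $\eps\to0$.

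We say that a family of functions tends to $c$ \emph{in measure} if, for each $\delta>0$, the set where it differs from $c$ by more than $\delta$ has $\mu_\eps$-measure tending to $0$.

By \eqref{eq:lower} and \eqref{eq:masses}, $\int_Xg\,d\mu_\eps\le m+O(\eps)$. By \eqref{eq:approx}, $\int_Gh\,d\mu_\eps\le m+2\eps$ and $\mu_\eps(G)\ge m-\eps$. Therefore
\[
\int_G(g-h^{-p})\,d\mu_\eps+\int_G(h^{-p}+ph-p-1)\,d\mu_\eps\le O(\eps).
\]
The first integrand is non-negative by \eqref{eq:pointwise}. The second is a non-negative convex function of $h$ which vanishes only at $h=1$. So $h$ and $g$ tend to $1$ in measure. Next, $\int_Xa_{p+2}\cdots a_n\,\omega^n$ is bounded, by \eqref{eq:masses} with $j=k-1$. The second inequality in \eqref{eq:pointwise} then shows that $t\to1$ in measure.

We claim that a positive form $\Xi$ with $\Xi\wedge\omega^p=\omega^n$ and $t=1$ must equal $\Xi_0$. For $i>p$, the positive form $\Xi\wedge\gamma_i$ has zero trace, so it vanishes. For each strongly positive $(p-1,p-1)$-form $\Phi$, the covector $\xi_i$ is then isotropic for the semi-positive Hermitian form
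\[
(\xi,\xi')\longmapsto\Xi\wedge\sqrt{-1}\,\xi\wedge\bar\xi'\wedge\Phi,
\]
and so lies in its kernel. These $\Phi$ span all $(p-1,p-1)$-forms. Hence $\Xi\wedge\xi_i=\Xi\wedge\bar\xi_i=0$ for $i>p$, which proves the claim.

The positive forms of given trace form a compact set. The claim therefore implies that $|\Xi-\Xi_0|$ is bounded and tends to $0$ in measure. Let $\Gamma_\eps=\min(g,1)f\,\Xi_0$, extended by zero on $\{f=0\}$. Then $\Gamma_\eps-\Theta_\eps\to0$ in mass. By \eqref{eq:lower}, the current $\np{T_\eps^k}-\Gamma_\eps$ is positive, and by \eqref{eq:masses} its mass tends to $m-m=0$. Together with \eqref{eq:approx}, this completes the step.

\textbf{Step 4.} We pass to the limit.

Along a sequence $\eps\to0$, the $u_\eps$ converge in $L^1$ to some $u\in\PSH(X,\theta)$. Put $T=\theta+\ddc u$. Since $u_\eps\le\phi_1$, we have $\nu(T,\cdot)\ge\nu(\D,\cdot)$. Lemma~\ref{lma:closed} gives $\np{T^k}\ge\Theta$, so $T\in\G(\D)$ by Lemma~\ref{lma:full}. By (B3), both $\np{T^k}$ and $\Theta$ have integral $m$ against $\omega^p$. Hence they are equal.
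\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
If $T,T'\in\G(\D)$ and $\np{T^k}=\np{T'^k}$, then $T=T'$.
\end{proposition}
\begin{proof}
Write $T=\theta+\ddc u$ and $T'=\theta+\ddc v$. Let $\mu$ be the probability measure $m^{-1}\np{T^k}\wedge\omega^p$. For every $\eps$ we have $u,v\in\E_\eps$ and
\begin{equation}\label{eq:MAuv}
\MA_\eps(u)\ge c_\eps\mu,\qquad\MA_\eps(v)\ge c_\eps\mu.
\end{equation}
In both inequalities, the difference of the two sides has mass $1-c_\eps$.

Suppose that $T\ne T'$. After adding a constant to $v$, both $\{u<v\}$ and $\{v<u\}$ have positive volume. Exchanging $u$ and $v$ if necessary, we may assume that $U=\{u<v\}$ satisfies $\mu(U)<1$. Define a probability measure $\sigma$ carried by $U$ as follows. If $\mu(U)=0$, let $\sigma$ be the normalized volume of $U$, and put $b=2$. Otherwise let $\sigma=b^n\mathbf 1_U\mu$, where $b=\mu(U)^{-1/n}>1$.

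\textbf{Step 1.} We construct an auxiliary potential.

Choose $\delta>0$ with $b(1-3\delta)>1$. By \eqref{eq:tight}, there is $C>0$ such that $\mu(\{v\le-C\})<\delta$, and such that $\sigma(\{\psi\le-C\})<\delta$ for every $\theta_1$-psh function $\psi$ with $\sup\psi=0$. Then choose $t\in(0,1)$ so small that
\[
\sigma\bigl(\{u<(1-t)v-2tC\}\bigr)>1-\delta.
\]
None of these choices depends on $\eps$.

By (P2), there is $\psi\in\E_\eps$ with $\MA_\eps(\psi)=\sigma$ and $\sup\psi=0$. Let $w\in\E_\eps$ be the largest $\theta_\eps$-psh function below $\min(\psi,v+C)$. By (P3),
\[
\MA_\eps(w)\le\mathbf 1_{\{w=\psi\}}\sigma+\mathbf 1_{\{v\le-C\}}\MA_\eps(v).
\]
For small $\eps$, the last term has mass at most $\delta$. Hence $\MA_\eps(w)\ge g\sigma$ for a function $g$ with $0\le g\le\mathbf 1_{\{w=\psi\}}$ and $\int g\,d\sigma\ge1-\delta$.

Put $v'=(1-t)v+t(w-C)$ and $U'=\{u<v'\}$. Then $v'\in\E_\eps$ and $U'\subset U$. The set $U'$ contains every point at which $w=\psi>-C$ and $u<(1-t)v-2tC$. So
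\[
\int_{U'}g\,d\sigma\ge1-3\delta.
\]
The comparison principle in (P2) and \eqref{eq:MAuv} give
\begin{equation}\label{eq:comp}
\int_{U'}\MA_\eps(v')\le c_\eps\mu(U')+1-c_\eps.
\end{equation}

\textbf{Step 2.} We derive a contradiction.

If $\mu(U)=0$, then \eqref{eq:comp} gives $t^n(1-3\delta)\le1-c_\eps$. This is false for small $\eps$.

If $\mu(U)>0$, we apply the mixed Monge--Amp\`ere inequality (\cite{Din1}, \cite[Proposition~1.11]{BEGZ}) to $v$ and $w$. On $U$ it gives
\[
\MA_\eps(v')\ge c_\eps\bigl(1-t+tb\,g^{1/n}\bigr)^n\mu\ge c_\eps\bigl(1+nt(bg-1)\bigr)\mu.
\]
Now \eqref{eq:comp} yields $c_\eps\,nt\,b^{-n}\bigl(b(1-3\delta)-1\bigr)\le1-c_\eps$, which is again false for small $\eps$.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
By Lemma~\ref{lma:orth} and (B3), the map sends $\G(\D)$ into $\mathcal N(\D)$. It is bijective by Propositions~\ref{prop:exist} and~\ref{prop:unique}.
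\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (1) implies (2) by (B3), and (2) implies (3) by Lemma~\ref{lma:orth}. If (3) holds, a multiple of $\Theta$ lies in $\mathcal N(\D)$, and Proposition~\ref{prop:exist} gives (1). Injectivity modulo $\I$-equivalence was noted after \eqref{eq:siu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nef}]
Apply Theorem~\ref{thm:main} to the Cartier b-divisor $\D=\alpha$. We obtain $T\in\alpha$ with $\nu(T,\cdot)=0$ and $\int_X\np{T^k}\wedge\omega^{n-k}=\alpha^k\cdot\omega^{n-k}$. The potential of $T$ lies in $\E_1$. So does that of the less singular current $T_{\min}$, and thus $T_{\min}\in\G(\D)$.
\end{proof}

\section{Nef b-divisors without currents}

In this section we prove Theorem~\ref{thm:counter}. Its statement is unchanged when $X$ is replaced by a modification. Pull-backs of divisors and classes are often denoted by the same letter.

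\subsection{A rigid divisor}
Let a lattice $\Lambda\subset\mathbb C$ act on $\mathbb C\times\PP^1$ by $\lambda\cdot(z,x)=(z+\lambda,x+\bar\lambda)$. The quotient $S_0$ is the ruled surface of the non-split extension of $\mathcal O$ by $\mathcal O$ over $\mathbb C/\Lambda$. The curve $L_0=\{x=\infty\}$ has self-intersection $0$. By \cite[Example~1.7]{DPS}, $[L_0]$ is the only closed positive current in its class.

The quotient of $S_0$ by $(z,x)\mapsto(-z,-x)$ is fibered in rational curves over $\PP^1$, so it is rational. Let $S$ be a resolution of this quotient, and let $L$ be the pull-back to $S$ of a Cartier multiple of the image of $L_0$. A modification of $S_0$ maps onto $S$, and on it the pull-backs of $L$ and $L_0$ are proportional. So $L$ is a non-zero effective nef divisor on the rational surface $S$, with $L^2=0$, and $[L]$ is the only closed positive current in $\{L\}$.

Let $s_L$ be the canonical section of $\mathcal O(L)$, and put $g_L=-\log|s_L|^2\geq 0$ for a suitable smooth metric. The rigidity of $[L]$ says that
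\begin{equation}\label{eq:liouville}
\text{every psh function $\psi\le C(g_L+1)$ on $S\setminus L$ is constant.}
\end{equation}

For $d\ge1$, let $P_d\to S$ be the $\PP^1$-bundle that completes the total space of $\mathcal O(dL)$. Let $Z_0$ and $Z_\infty$ be its zero section and its section at infinity. Dividing the tautological section by $s_L^d$ gives a rational function $w$ on $P_d$, with
\[
\Div w=Z_0-H_d,\qquad\text{where }H_d=Z_\infty+dL.
\]
The divisor $H_d$ is nef, because $Z_0$ has nef normal bundle. From $Z_0\cdot Z_\infty=0$ we get $H_d^2=dH_d\cdot L$, hence $H_d^3=0$. We write $h=\{\omega_{\mathrm{FS}}\}$ for the hyperplane class of $\PP^r$, where $r\ge0$.

\begin{lemma}\label{lma:rigid}
Let $f$ be a surjective morphism from a compact K\"ahler manifold onto $S\times\PP^r$ (resp.\ $P_d\times\PP^r$). Then every closed positive current in $f^*(L+h)$ (resp.\ $f^*(d^{-1}H_d+L+h)$) dominates $[f^*L]$.
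\end{lemma}
\begin{proof}
Pull-back by a surjective morphism preserves minimal singularities \cite[Proposition~1.12]{BEGZ}, so we may assume that $f$ is the identity. We treat the second case; the first is obtained by omitting the variable $w$.

Write the current as $d^{-1}[H_d]+[L]+\omega_{\mathrm{FS}}+\ddc\psi$. On $(S\setminus L)\times\mathbb C_w\times\PP^r$, the function $\psi$ is $\omega_{\mathrm{FS}}$-psh, and
\[
\psi\le\max\bigl(d^{-1}\log|w|^2,g_L\bigr)+g_L+O(1).
\]
By \eqref{eq:liouville}, $\psi$ does not depend on the point of $S\setminus L$. Fixing that point gives $\psi\le\max(d^{-1}\log|w|^2,0)+O(1)$. Therefore $d^{-1}[H_d]+\omega_{\mathrm{FS}}+\ddc\psi$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(1)]
Since $a(X)\ge k+1$ and $S$ is rational, we may assume that there is a surjective morphism $f\colon X\to S\times\PP^{k-1}$. The nef class $f^*(L+h)$ has numerical dimension $k$. Let $\D$ be its Cartier b-divisor. If $\D=\D(R)$, then $\Reg R$ is a non-divisorial current in $f^*(L+h)$, which contradicts Lemma~\ref{lma:rigid}. The last assertion holds with $T=f^*\omega_{\mathrm{FS}}$.
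\end{proof}

\subsection{The limiting construction}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(2)]
Put $r=k-2$. As before, we may assume that there is a surjective morphism $f_0\colon X\to P_1\times\PP^r$. Fix an effective ample divisor $M$ on $S$ such that $|M+lL|$ is base point free for all $l\ge0$. By Kodaira vanishing and Castelnuovo--Mumford regularity, one can take $M\sim K_S+4H$ with $H$ very ample.

\textbf{Step 1.} We set up an iteration.

We shall construct integers $d_0=1$ and $d_{j+1}=e_jd_j$ with $e_j\ge2$, and modifications $\pi_j\colon Y_j\to X$, each dominating the previous one, with $Y_0=X$. They will come with surjective morphisms $f_j\colon Y_j\to P_{d_j}\times\PP^r$ over $S\times\PP^r$. The meromorphic functions $W_j=f_j^*w$ will satisfy
\[
W_{j+1}=b_jW_j^{e_j}+a_j,
\]
where $a_j$ and $b_j$ are non-zero rational functions on $S$ with $\Div b_j\ge-M$ and $\Div a_j\ge-d_{j+1}L-M$. Given $e_j$, $a_j$ and $b_j$, this formula defines a dominant meromorphic map to $P_{d_{j+1}}\times\PP^r$, and $f_{j+1}$ is obtained by resolving it.

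Put
\[
B_j=d_j^{-1}f_j^*H_{d_j},\qquad D_j=B_j+\frac2{d_{j+1}}M,\qquad u_j=d_j^{-1}\log|W_j|^2.
\]
The $\mathbb Q$-divisors $B_j$ and $D_j$ on $Y_j$ are nef. For every prime divisor $E$ over $X$,
\[
\ord_EB_j=\max\bigl(-d_j^{-1}\ord_EW_j,\ \ord_EL\bigr).
\]
It follows that $B_{j+1}\le B_j+M/d_{j+1}$. Hence, as divisors,
\begin{equation}\label{eq:order}
L\le B_j\le D_j,\qquad D_{j+1}\le D_j.
\end{equation}
In particular, $[D_j]+\ddc u_i$ is a positive current on $Y_j$ for all $i\ge j$.

\textbf{Step 2.} We choose $e_j$, $a_j$ and $b_j$, given $f_j$.

Let $U_j\subset X$ be the open $1/(j+1)$-neighborhood of the support of $L$, and let $c=\frac12\int_X[L]\wedge\omega^{n-1}>0$. Take $e_j$ so large that the following two conditions hold.
\begin{itemize}
\item[(a)] On $Y_j$, we have $1+\max_y\operatorname{mult}_yM<d_{j+1}/(j+1)$.
\item[(b)] Every closed positive current $R'$ on $Y_j$ in the class $D_j+L+h$ satisfies
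\[
\int_{U_j}\pi_{j*}R'\wedge\omega^{n-1}>c.
\]
\end{itemize}
If (b) failed for arbitrarily large $e_j$, a weak limit would give a current in $B_j+L+h$ whose push-forward has mass at most $c$ on $U_j$. This is impossible by Lemma~\ref{lma:rigid}.

As $(a_j,b_j)$ varies, the divisors $\Div W_{j+1}+d_{j+1}B_j+M$ move in a base point free linear system on $Y_j$. Indeed, on $P_{d_j}$ the members with $a_j=0$ have base locus $Z_0$, and those with $b_j=0$ have base locus $Z_\infty$. By Bertini's theorem, a general member is smooth. For general $(a_j,b_j)$, condition (a) then shows that all Lelong numbers of $[D_j]+\ddc u_{j+1}$ at points of $Y_j$ are less than $1/(j+1)$.

Lelong numbers are upper semicontinuous, jointly in the point and in the current. So there is $\delta_j>0$ such that the same bound holds for every positive current $[D_j]+\ddc v$ with $\|v-u_{j+1}\|_{L^1(Y_j)}\le\delta_j$.

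As $(a_j,b_j)\to(0,1)$, we have $u_{j+1}\to u_j$ in $L^1(Y_j)$. We may therefore choose the general pair $(a_j,b_j)$ so that, in addition,
\[
\|u_{j+1}-u_j\|_{L^1(Y_i)}\le2^{-j}\delta_i\qquad\text{for all }i<j.
\]
This completes the induction. The $u_j$ converge to a function $u$ in every $L^1(Y_i)$, and $\|u-u_{j+1}\|_{L^1(Y_j)}\le\delta_j$. So
\[
T_j=[D_j]+\ddc u
\]
is a closed positive current on $Y_j$ whose Lelong numbers at all points are less than $1/(j+1)$. We set
\[
T=T_0+f_0^*\omega_{\mathrm{FS}},\qquad\D=\D(T)+\{L\}.
\]

\textbf{Step 3.} We show that the nef Cartier b-divisors $D_j+h$ decrease to $\D(T)$.

We have $T_j=\pi_j^*T_0-[D_0-D_j]$. So $\Reg T_j=\Reg\pi_j^*T_0$, and $\nu(T_j,E)$ decreases with $j$ for each prime divisor $E$ over $X$.

If $\varphi$ is a local potential of $T_j$, then $e^{-(j+1)\varphi}$ is locally integrable by Skoda's theorem. After a change of variables, this bounds $(j+1)\nu(T_j,E)$ by the log discrepancy of $E$ over $Y_j$, which is at most its log discrepancy over $X$. Hence $\nu(T_j,E)\to0$. By dominated convergence, on each modification $Y$ of $X$,
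\begin{equation}\label{eq:small}
\sum_{E\subset Y}\nu(T_j,E)[E]\longrightarrow0\quad\text{in mass}.
\end{equation}
The class of this current is $(D_j+h)_Y-\D(T)_Y$, which proves the assertion. By \eqref{eq:order} we get $\{L\}\le\D(T)$, and so $\D(T)\le\D\le2\D(T)$.

\textbf{Step 4.} We show that $\D(T)$, and hence $\D$, has numerical dimension $k$.

Since $B_j^3=0$ and $h^{r+1}=0$, we have $(B_j+h)^{k+1}=0$. By monotonicity,
\[
(D_j+h)^{k+1}\cdot\omega^{n-k-1}\le\frac{2(k+1)}{d_{j+1}}\,M\cdot(D_0+h)^k\cdot\omega^{n-k-1}\longrightarrow0.
\]
For the lower bound, let $F\subset X$ be a prime divisor that $f_0$ maps onto $Z_\infty\times\PP^r$. The functions $a_j$ and $b_j$ have order zero along $F$, so $\ord_FW_j=d_j\ord_FW_0\le-d_j$. Thus $\pi_{j*}D_j\ge F$, and
\[
(D_j+h)^k\cdot\omega^{n-k}\ge D_j\cdot L\cdot h^r\cdot\omega^{n-k}\ge F\cdot L\cdot h^r\cdot\omega^{n-k}.
\]
The last number is independent of $j$. It is positive because $F$ maps onto $S\times\PP^r$, where $L\cdot h^r\cdot M>0$. We conclude by Step~3 and (B2).

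\textbf{Step 5.} We show that $\D$ does not come from a current.

Suppose that $\D=\D(R)$. We may take $R$ non-divisorial. The positive current
\[
R'=\Reg\pi_j^*R+(T_j-\Reg T_j)
\]
on $Y_j$ lies in the class $D_j+L+h$. By \eqref{eq:small} with $Y=X$, the mass of $\pi_{j*}R'-R$ tends to $0$. So (b) gives $\int_{U_j}R\wedge\omega^{n-1}\ge c-o(1)$. Letting $j\to\infty$, we find that $R$ charges the support of $L$. This is impossible for a non-divisorial current.
\end{proof}

\section{Manifolds on which bigness is not needed}

We return to the notation of Section~\ref{subsec:pot}. The functions $\phi_\eps$ have supremum $0$. As $\eps\to0$ they therefore decrease to a $\theta$-psh function $\phi_0$. The current $T_*=\theta+\ddc\phi_0$ satisfies $\nu(T_*,\cdot)\ge\nu(\D,\cdot)$, so $\D(T_*)\le\D$ by \eqref{eq:siu}.

\begin{proposition}\label{prop:few}
Suppose that $k<n$ and that every proper analytic subset of $X$ has dimension less than $n-k$. Then $\D(T_*)=\D$.
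\end{proposition}
\begin{proof}
Every exceptional divisor $E$ over $X$ satisfies $\{E\}\cdot\pi^*\omega^{n-k}=0$. Hence
\[
(\A^j,\omega^{n-j})=\A_X^j\cdot\omega^{n-j}\qquad\text{for }j\le k.
\]
This holds first for nef Cartier b-divisors $\A$, and then for all nef b-divisors by (B1) and (B2).

There are no divisors on $X$, so $\D(T_*)_X=\D_X$. Thus $(\D(T_*)^j,\omega^{n-j})=(\D^j,\omega^{n-j})$ for $j\le k$. For $j>k$ both numbers vanish. By (B3), the function $P_{\theta_1}[\phi_0]_\I\le\phi_1$ therefore has mass $V_1$, so it lies in $\E_1$. By (P1), $\nu(\phi_0,\cdot)=\nu(\D,\cdot)$.
\end{proof}

The next lemma is a transcendental form of a special case of the Hodge index theorem of Dang--Favre \cite{DF}.

\begin{lemma}\label{lma:hodge}
If $k=1<n$, then every nef b-divisor $\A\le\D$ is a multiple of $\D$. In particular, $\D$ is the b-divisor of a current as soon as $0\ne\D(T)\le\D$ for some $T$.
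\end{lemma}
\begin{proof}
Fix a modification $Y$ and a K\"ahler class $\kappa$ on it. On Cartier b-divisors, consider the form $q(\xi,\xi')=\xi\cdot\xi'\cdot\kappa^{n-2}$. By the Hodge index theorem, $q$ is negative semi-definite on $\kappa^\perp$, and negative definite on $\kappa^\perp\cap\mathrm H^{1,1}(Y,\mathbb R)$.

Let $\A_j$ and $\D_j$ be nef Cartier b-divisors decreasing to $\A$ and $\D$. Choose $s_j$ so that $\xi_j=\A_j-s_j\D_j$ lies in $\kappa^\perp$. Since $\D_Y\cdot\kappa^{n-1}>0$, the $s_j$ converge to some $s\geq 0$. Since $k=1$, (B2) gives $q(\xi_j,\xi_j)\to0$. By the Cauchy--Schwarz inequality, $q(\xi_j,\xi)\to0$ for every $\xi\in\kappa^\perp\cap\mathrm H^{1,1}(Y,\mathbb R)$. Hence $\A_Y=s\D_Y$. Pushing forward to $X$ shows that $s$ is independent of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Part (1) follows from (B1) and Proposition~\ref{prop:few}. For a projective surface, Theorem~\ref{thm:counter}(1) gives a nef b-divisor without a current.

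Let $X$ be a non-projective surface. By (B1) we may assume that $k=1$. By Lemma~\ref{lma:hodge} we may assume that $\D(T_*)=0$, so that $T_*$ is divisorial. The non-zero class $\alpha=\D_X$ then lies in the span of the classes of curves. It is nef, because push-forward between surfaces preserves nefness.

We use the following facts from \cite{BHPV}. The intersection form on the span of the curves is negative semi-definite, since $X$ is not projective. If $a(X)=0$, then $X$ is a blow-up of a torus or of a K3 surface, and the form is negative definite. If $a(X)=1$, there is an elliptic fibration $f\colon X\to C$.

As $\alpha^2\ge0$, we must have $a(X)=1$. Let $\omega_C$ be a K\"ahler form on $C$. The nef class $\alpha+f^*\{\omega_C\}$ has square zero, and its Cartier b-divisor dominates both $\D$ and $\D(f^*\omega_C)$. By Lemma~\ref{lma:hodge}, applied to this Cartier b-divisor, $\D$ is a positive multiple of $\D(f^*\omega_C)$.
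\end{proof}

\end{document}
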